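\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\numberwithin{equation}{section}

\begin{document}

\title[Root closed function algebras via the Brouwer degree]
{Root closed function algebras of large dimension via the Brouwer degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The algebra $C(X)$ of continuous complex functions on a compact
Hausdorff space $X$ is called root closed if its elements have
$n$-th roots for every $n$. Brodskiy, Dydak, Karasev and Kawamura
proved that such spaces $X$ exist in every positive dimension, and
that $X$ can be made metrizable if only approximate roots are
required. We give a short proof of both theorems. The space is the
solution set of one system of equations in a product of balls, and
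the lower bound for its dimension comes from the degree of the map
$(z_1,\dots,z_k)\mapsto(z_1^{n_1},\dots,z_k^{n_k})$. The
construction uses no inverse spectra, \v Cech cohomology or transfer.
\end{abstract}

\maketitle

\section{Introduction}

The question of which spaces $X$ allow algebraic equations to be
solved in $C(X)$ goes back to the 1960s \cite{countryman}. In the
classical cases the answer involves a severe restriction on
dimension. A locally connected compact Hausdorff space $X$ has a
square root closed algebra $C(X)$ exactly when $\dim X\le 1$ and
$H^1(X;\mathbb Z)=0$ \cite{hm}. Among metrizable continua, only
dendrites have this property \cite{km,mn}. Kawamura and Miura
\cite{km} asked whether square root closedness always forces
$\dim X\le 1$.

Brodskiy, Dydak, Karasev and Kawamura \cite{bdkk} showed that it does
not. For every $m\ge 1$ they found a compact Hausdorff space of
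dimension $m$ on which all continuous functions have roots of all
orders, and a compact metrizable space of dimension $m$ on which they
have approximate roots of all orders. They also described the
existence of approximate roots in cohomological terms. Kawamura
\cite{kawamura} later modified their construction to make $C(X)$
algebraically closed. For recent work on approximate roots of
polynomials in dimension one, see \cite{lm}.

The examples of \cite{bdkk} are limits of inverse spectra, built by
iterating Cole's root extension \cite[\S 19]{stout}; see also
\cite[Section 4]{ckkv}. The main difficulty is to show that the
dimension does not drop. In \cite{bdkk} each extension is decomposed
into finite ones, the transfer homomorphism of a cyclic group action
is applied to each of these, and the continuity of rational \v Cech
cohomology carries the conclusion through the limits.

In this paper we replace that argument by a variant of Brouwer's fixed
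point theorem, Lemma~\ref{fixed}. The lemma solves all the root
equations simultaneously, so the space can be defined in one step. We
obtain both examples of \cite{bdkk} at full strength
(Theorems~\ref{approx} and~\ref{exact}), and a small change in the
equations gives the theorem of \cite{kawamura}. To cover all three
theorems of \cite{bdkk}, we include a brief proof of the cohomological
description in Section~\ref{char}. The examples do not depend on it.

\section{Notation, standard facts, and the idea of the construction}

Maps are assumed continuous, and $\dim$ is the covering dimension. We
write $C(X)$ for the algebra of bounded maps $X\to\mathbb C$ with the
supremum norm. It is \emph{$n$-th root closed} if the set
$\{g^n\mid g\in C(X)\}$ equals $C(X)$, and \emph{approximately $n$-th
root closed} if this set is dense. By scaling, it suffices to test
either property on functions of norm at most $1$.

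Fix an integer $m\ge 1$. Let $B\subset\mathbb R^m$ be the closed unit
ball, $S^{m-1}$ its boundary, and $D\subset\mathbb C$ the closed unit
disk. For an ordinal $\kappa$ consider the compact Hausdorff space
\[
Q=B\times D^{\kappa},
\]
whose points are written $q=(x,(z_\alpha)_{\alpha<\kappa})$. Let
$q|\alpha$ be the point obtained from $q$ by replacing $z_\beta$ with
$0$ for all $\beta\ge\alpha$. The map $q\mapsto q|\alpha$ is
continuous.

Besides the Tietze and Stone--Weierstrass theorems, the construction
uses the following textbook facts. In (A) and (B) the spaces are
compact Hausdorff.

\begin{itemize}
\item[(A)] If $\dim X\le k$, where $k\ge 0$, then every map from a
closed subset of $X$ to $S^k$ extends over $X$
\cite[Theorem 3.2.10]{engelking}.

\item[(B)] If no fiber of a map $X\to Y$ contains a connected set with
more than one point, then $\dim X\le\dim Y$
\cite[Theorem 3.3.10]{engelking}.

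\item[(C)] Let $K\subset\mathbb R^N$ be compact and convex with
nonempty interior. The Brouwer degree $\deg(\Phi,y)$ of a map
$\Phi\colon K\to\mathbb R^N$ at a point $y\notin\Phi(\partial K)$ is
zero if $y\notin\Phi(K)$. It is unchanged when $\Phi$ and $y$ are
deformed subject to $y\notin\Phi(\partial K)$. If $\Phi$ is smooth and
$y$ is a regular value, it is the sum of the signs of the Jacobian
over $\Phi^{-1}(y)$ \cite[Chapter 1]{deimling}.

\item[(D)] The cardinal $\mathfrak c=2^{\aleph_0}$, viewed as an
initial ordinal, has uncountable cofinality (K\"onig's theorem
\cite[Chapter 5]{jech}).
\end{itemize}

Here is the idea. Every function on a closed set $X\subset Q$ extends
over $Q$. So we list the functions on $Q$ in advance, assign a
coordinate $z_\alpha$ to each, and let $X$ be the set on which each
coordinate is a root of its function. A degree count shows that
$\dim X\ge m$, whatever the list. If each equation expresses a power
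of $z_\alpha$ through earlier coordinates only, then also
$\dim X\le m$.

Several ingredients are borrowed. Adjoining one coordinate for each
root is Cole's device. The use of (B) for the upper bound, and of an
index set of uncountable cofinality for exact roots, follows
\cite{bdkk}. The homotopy in Lemma~\ref{fixed} is the one familiar from
the topological proof of the fundamental theorem of algebra and its
versions for systems (cf.\ \cite{wright}). Cutting a space out of a
cube by infinitely many conditions, while keeping its projection
essential, is in the spirit of Rubin, Schori and Walsh \cite{rsw}.

\section{Systems of root equations}

Throughout this section we are given an integer $n_\alpha\ge 1$ and a
map $f_\alpha\colon Q\to D$ for each $\alpha<\kappa$.

\begin{lem}\label{fixed}
For every map $g\colon Q\to B$ there is a point
$q=(x,(z_\alpha))\in Q$ such that
\[
x=g(q)\qquad\text{and}\qquad z_\alpha^{n_\alpha}=f_\alpha(q)
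\quad\text{for all }\alpha<\kappa .
\]
\end{lem}

\begin{proof}
Each equation defines a closed subset of the compact space $Q$, so it
suffices to solve the first equation together with finitely many of
the others. Setting the remaining coordinates equal to $0$, we may
assume that $Q=B\times D^k\subset\mathbb R^m\times\mathbb C^k$ with
$k$ finite. Define $P,F\colon Q\to Q$ by
\[
P(x,z_1,\dots,z_k)=(x,z_1^{n_1},\dots,z_k^{n_k}),\qquad
F=(g,f_1,\dots,f_k).
\]
Since $P(\partial Q)\subset\partial Q$, the degree of $P$ is the same
at all interior points of $Q$. The point $(0,\frac12,\dots,\frac12)$
has $n_1\cdots n_k$ preimages, and at each of them the Jacobian
$\prod_j|n_jz_j^{n_j-1}|^2$ is positive. Hence $\deg(P,0)\ne 0$.

Suppose that $P-F$ has no zero. For $0\le t<1$ the map $tF$ takes
values in the interior of $Q$, so $P-tF$ has no zero on $\partial Q$.
By (C), $\deg(P,0)=\deg(P-F,0)=0$, a contradiction.
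\end{proof}

\begin{prop}\label{dimension}
The compact Hausdorff space
\begin{equation}\label{X}
X=\{\,q\in Q\mid z_\alpha^{n_\alpha}=f_\alpha(q|\alpha)
\text{ for all }\alpha<\kappa\,\}
\end{equation}
has dimension $m$.
\end{prop}

\begin{proof}
Let $\pi\colon X\to B$ be the projection $q\mapsto x$.

Suppose that $\dim X\le m-1$. By (A) there is a map
$r\colon X\to S^{m-1}$ that agrees with $\pi$ on $\pi^{-1}(S^{m-1})$.
Extend $-r$ to a map $g\colon Q\to B$. Lemma~\ref{fixed}, applied to
$g$ and the maps $q\mapsto f_\alpha(q|\alpha)$, gives a point $q\in X$
with $x=-r(q)$. Then $x\in S^{m-1}$, so $r(q)=x$ and $x=-x$, which is
absurd. Thus $\dim X\ge m$.

Now suppose that a fiber of $\pi$ contains a connected set $E$ with
more than one point. Take the least $\alpha$ for which $z_\alpha$ is
not constant on $E$. Then $q|\alpha$ is constant on $E$, so by
\eqref{X} the coordinate $z_\alpha$ takes only finitely many values on
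$E$. As $E$ is connected, $z_\alpha$ is constant on it, a
contradiction. By (B), $\dim X\le\dim B=m$.
\end{proof}

\section{The cohomological characterization}\label{char}

For a paracompact Hausdorff space $A$, the \v Cech group
$H^1(A;\mathbb Z)$ is isomorphic to the group of homotopy classes of
maps $A\to S^1$ under pointwise multiplication \cite{huber}. The proof
below is a condensed form of the one in \cite{bdkk}.

\begin{thm}[\cite{bdkk}]
Let $n\ge 1$. For a paracompact Hausdorff space $X$, approximate
$n$-th root closedness of $C(X)$ is equivalent to $n$-divisibility of
the groups $H^1(A;\mathbb Z)$ for all closed $A\subset X$.
\end{thm}

\begin{proof}
Assume that approximate roots exist. Given a closed set $A$ and a map
$u\colon A\to S^1$, extend $u$ to $f\colon X\to D$ and choose $g$ with
$\|f-g^n\|<1$. On $A$ the linear homotopy from $u$ to $g^n$ avoids
$0$. So $u$ is homotopic in $S^1$ to $(g/|g|)^n$, and its class is
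divisible by $n$.

Conversely, assume the divisibility condition. Given $f\in C(X)$ and
$\varepsilon>0$, put $A=\{|f|\ge\varepsilon\}$. On $A$ the map $f/|f|$
is homotopic to $v^n$ for some $v\colon A\to S^1$. Lifting this
homotopy through the $n$-fold covering $S^1\to S^1$ gives
$w\colon A\to S^1$ with $w^n=f/|f|$. Put
$g=(|f|-\varepsilon)^{1/n}w$ on $A$ and $g=0$ on
$\{|f|\le\varepsilon\}$. Then $g\in C(X)$ and
$\|f-g^n\|\le\varepsilon$.
\end{proof}

\section{Metrizable compacta with approximate roots}

\begin{thm}[\cite{bdkk}]\label{approx}
Every integer $m\ge 1$ is the dimension of a compact metrizable space
$X$ whose algebra $C(X)$ is approximately $n$-th root closed for all
$n\ge 1$.
\end{thm}

\begin{proof}
Take $\kappa=\omega$. Then $Q$ is compact and metrizable, so the space
of maps $Q\to D$ has a countable dense subset $\mathcal F$. Choose a
sequence $(n_k,f_k)_{k<\omega}$ in which every pair $(n,f)$ with
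$n\ge 1$ and $f\in\mathcal F$ occurs infinitely often. Define $X$ by
\eqref{X}. By Proposition~\ref{dimension}, $\dim X=m$.

Let $h\colon X\to D$ be a map, $n\ge 1$ and $\varepsilon>0$. Since $h$
extends over $Q$, some $f\in\mathcal F$ satisfies
$|f-h|\le\varepsilon$ on $X$. As $k\to\infty$, we have $q|k\to q$
uniformly on $Q$, and hence $f(q|k)\to f(q)$ uniformly. Choose $k$ with
$(n_k,f_k)=(n,f)$ so large that $|f(q|k)-f(q)|\le\varepsilon$ on $Q$.
On $X$ we have $z_k^n=f(q|k)$, and therefore
$\|z_k^n-h\|\le 2\varepsilon$.
\end{proof}

\section{Compacta with exact roots}

\begin{thm}[\cite{bdkk}]\label{exact}
Every integer $m\ge 1$ is the dimension of a compact Hausdorff space
$X$ whose algebra $C(X)$ is $n$-th root closed for all $n\ge 1$.
\end{thm}

\begin{proof}
Take $\kappa=\mathfrak c$. By the Stone--Weierstrass theorem, each
$f\in C(Q)$ is the uniform limit of a sequence of polynomials in the
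coordinates and their conjugates. There are $\mathfrak c$ such
polynomials, so $|C(Q)|=\mathfrak c^{\aleph_0}=\mathfrak c$. Moreover,
each $f$ depends on only countably many coordinates, so by (D)
\begin{equation}\label{tail}
f(q|\alpha)=f(q)\ \text{ on $Q$, for all sufficiently large }
\alpha<\mathfrak c .
\end{equation}

Since $\mathfrak c\cdot\mathfrak c=\mathfrak c$, there is a list
$(n_\alpha,f_\alpha)_{\alpha<\mathfrak c}$ in which every pair $(n,f)$
with $n\ge 1$ and $f\colon Q\to D$ occurs $\mathfrak c$ times, hence at
arbitrarily large indices. Define $X$ by \eqref{X}. By
Proposition~\ref{dimension}, $\dim X=m$.

Given a map $h\colon X\to D$ and $n\ge 1$, extend $h$ to
$f\colon Q\to D$. Choose $\alpha$ with $(n_\alpha,f_\alpha)=(n,f)$ so
large that \eqref{tail} holds. Then
$z_\alpha^n=f(q|\alpha)=f(q)=h(q)$ for all $q\in X$, so the coordinate
$z_\alpha$ is an $n$-th root of $h$.
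\end{proof}

Recall that $C(X)$ is \emph{algebraically closed} if every monic
polynomial of positive degree over $C(X)$ has a root in $C(X)$. Because
Lemma~\ref{fixed} places no restriction on the maps $f_\alpha$, the
same proof yields this stronger property.

\begin{thm}[\cite{kawamura}]
For each $m=1,2,\dots,\infty$ some compact Hausdorff space $X$ of
dimension $m$ has an algebraically closed algebra $C(X)$.
\end{thm}

\begin{proof}
Let $m$ be finite and $\kappa=\mathfrak c$. List all tuples
$(n,a_0,\dots,a_{n-1})$ with $n\ge 1$, $a_j\in C(Q)$ and
$\|a_j\|\le 1/n$, each of them $\mathfrak c$ times. To the tuple with
index $\alpha$ attach the equation
\[
z_\alpha^n=\sum_{j<n}a_j(q|\alpha)\,z_\alpha^j ,
\]
and let $X\subset Q$ be the set of common solutions. The right-hand
sides are maps $Q\to D$, and for fixed $q|\alpha$ the equation leaves
finitely many values for $z_\alpha$. The proof of
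Proposition~\ref{dimension} used only these two properties, so
$\dim X=m$.

Consider an equation $t^n=\sum_{j<n}b_jt^j$ over $C(X)$. After the
substitution $t=Rs$ with a large constant $R$, we may assume that
$\|b_j\|\le 1/n$. Extend each $b_j$ to $a_j\in C(Q)$ with the same
bound, and choose an index $\alpha$ of the resulting tuple so large
that \eqref{tail} holds for all the $a_j$. Then $z_\alpha$ solves the
equation on $X$.

For $m=\infty$ take, as in \cite{bdkk}, the Stone--\v Cech
compactification of the disjoint sum of the finite-dimensional
examples. It has closed subsets of every finite positive dimension. A
monic equation can be solved on each summand. These solutions are
uniformly bounded in terms of the coefficients, so together they extend
to a solution on the compactification.
\end{proof}

\end{document}
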